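# Exact replica treatment of elliptic and weakly non-Hermitian random matrices at complex replica index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanzieper's exact solution for the one-point replica partition function of the Ginibre ensemble is extended to the elliptic ensemble, which interpolates between Ginibre and Hermitian Gaussian matrices. The average $\langle|\det(z-\mathcal H)|^{2n}\rangle$ is shown to be an explicit factor times a Fredholm determinant. This holds for every matrix size, every $z$, and every complex $n$ for which the average exists. The determinant obeys a two-dimensional Toda lattice equation at complex $n$. We derive its limits at weak non-Hermiticity, in the bulk and at the edge of the spectrum, and so obtain the moment asymptotics including the constant term. The bulk limit continues to complex $n$ the probability that all eigenvalues of an $n\times n$ GUE matrix lie in an interval.

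## I. Introduction

***Replicas and the continuation problem.***—The mean eigenvalue density of a non-Hermitian $N\times N$ random matrix $\mathcal H$ is generated by a replica partition function:

$$
Z_{n,N}(z)=\big\langle|\det(z-\mathcal H)|^{2n}\big\rangle,\qquad R_1(z)=\lim_{n\to0}\frac1{\pi n}\,\partial\bar\partial Z_{n,N}(z). \tag{1}
$$

Fermionic field theory evaluates $Z_{n,N}$ only at positive integers $n$ [1], and these values do not by themselves fix a continuation to $n=0$ [2]. The function at complex $n$ also matters in its own right. It determines the law of $|\det(z-\mathcal H)|$, and it is the partition function of a Coulomb gas with an inserted point charge.

***The Ginibre ensemble.***—Kanzieper [3] placed the Ginibre partition functions in a Toda hierarchy. He proved that the finite-$N$ one-point function has a Painlevé V representation for all real $n>-1$, and he assumed the corresponding continuation in the scaling limits. Webb and Wong [4] found the bulk asymptotics for complex $n$. Deaño and Simm [5] treated the boundary and merging charges, mainly for integer exponents. Bourgade, Dubach, Hartung and Keles [6] allowed real nonnegative exponents at several separated bulk points and general fixed potentials. Lahiry and Wolfs [7] allowed integer exponents that grow with $N$.

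***The elliptic ensemble and weak non-Hermiticity.***—Less is known when the spectrum collapses towards a line, in the regimes of Fyodorov, Khoruzhenko and Sommers [8] and of Bender [9]. Splittorff and Verbaarschot [10] obtained the bulk density there from the replica limit of a Toda equation. That equation was derived for integer $n$ and supplemented by a separate bosonic calculation.

Byun, Yang and Yoo [11] analysed the elliptic ensemble at fixed non-Hermiticity, with $n$ proportional to $N$. They point out that the duality used for Ginibre matrices no longer applies, and they name fixed $n$ at weak non-Hermiticity as a problem for further work. To our knowledge it has remained open for non-integer $n$.

***Results.***—This paper solves that problem by means of an exact formula.

- Theorem 1 expresses $Z_{n,N}$ as a Fredholm determinant at finite $N$.
- Theorem 2 proves the Toda equation for all complex $n$.
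- Theorems 3 and 4 give the weakly non-Hermitian bulk and edge limits for all complex $n$.

Theorem 1 is a planar analogue of the Geronimo–Case–Borodin–Okounkov identity for Toeplitz determinants [12]. Its proof continues from the integers by polynomiality, a device used by Borodin and Olshanski for $z$-measures [13].

Section II collects known facts, Sec. III presents the results, and Sec. IV discusses their scope. The longer proofs are in Appendices A and B.

## II. Elliptic ensemble: Definitions and basic results

***Preliminaries.***—Let $0<\tau<1$ and
$$\mathcal H=\sqrt{(1+\tau)/2}\,H_1+i\sqrt{(1-\tau)/2}\,H_2,$$
where $H_1,H_2$ are independent GUE matrices with density proportional to $e^{-\operatorname{tr}H^2/2}$. The Ginibre ensemble is the limit $\tau=0$. Throughout,

$$
\sigma=\sqrt{1-\tau^2},\qquad z=x+iy=x+i\sigma Y,\qquad \omega(z)=\exp\Big(-\frac{x^2}{1+\tau}-\frac{y^2}{1-\tau}\Big). \tag{2}
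$$

The eigenvalues have density proportional to $\prod_{j<k}|z_j-z_k|^2\prod_j\omega(z_j)$. Define Hermite polynomials and their kernel by

$$
\sum_{m\ge0}f_m(z)t^m=e^{tz-\tau t^2/2},\qquad K_M(z,z')=\sum_{m<M}m!\,f_m(z)f_m(z'). \tag{3}
$$

The functions $\sqrt{m!}\,f_m$ are orthonormal for $\omega\,d^2z/(\pi\sigma)$ [8]. Mehler's formula reads

$$
K_\infty(z,z')=\frac1\sigma\exp\frac{zz'-\tau(z^2+z'^2)/2}{\sigma^2}. \tag{4}
$$

***Integer replicas.***—Let $G$ be the Barnes function. For positive integer $n$, the confluent case of the Akemann–Vernizzi formula [14] is

$$
Z_{n,N}(z)=\frac{G(N+n+1)}{G(N+1)}\det\Big[\frac{\partial^j\bar\partial^kK_{N+n}(z,\bar z)}{j!\,k!}\Big]_{j,k=0}^{n-1}. \tag{5}
$$

***Derivatives of complex order.***—Let $h$ be entire, with $h$ and its derivatives decaying like Gaussians along $\mathbb R_+$. Put

$$
\mathcal D^M[h]=\frac1{\Gamma(-M)}\int_0^\infty s^{-M-1}h(s)\,ds,\qquad \operatorname{Re}M<0. \tag{6}
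$$

Integrating the Taylor series of $h$ over $[0,1]$ continues (6) to an entire function of $M$. With $C$ locally bounded in $M$,

$$
\mathcal D^M[h']=-\mathcal D^{M+1}[h],\qquad \mathcal D^M[sh]=-M\,\mathcal D^{M-1}[h],\qquad |\mathcal D^M[h]|\le C\sup_{s\in\mathbb R_+\cup\{|s|\le2\}}e^{|s|}|h(s)|. \tag{7}
$$

The parabolic cylinder function is $D_M(p)=e^{-p^2/4}\,\mathcal D^M[e^{-s^2/2-ps}]$. It satisfies [15]

$$
D_M''=\Big(\frac{p^2}4-M-\frac12\Big)D_M,\qquad pD_M=D_{M+1}+MD_{M-1},\qquad 2D_M'=MD_{M-1}-D_{M+1}. \tag{8}
$$

Below, $\langle u,v\rangle$ is the bilinear pairing, and $u\otimes v$ has kernel $u(p)v(p')$.

## III. Replica theory at complex replica index

### A. Replica partition functions

***Normalisation.***—The average (1) exists for $\operatorname{Re}n>-1$. Define $F_{n,N}$ by

$$
Z_{n,N}(z)=\frac{G(N+n+1)}{G(N+1)\,G(n+1)}\;\sigma^{-n^2}\,\omega(z)^{-n}\,F_{n,N}(z). \tag{9}
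$$

One has $\omega(z+\sigma w)=\omega(z)e^{-|w|^2}|g(w)|^2$, where

$$
g(w)=\exp\Big(\frac{\tau w^2}2+\frac{\tau z-\bar z}{\sigma}\,w\Big)=\sum_{m\ge0}g_mw^m. \tag{10}
$$

Andréief's identity, followed by integration over $w$ in polar coordinates, gives

$$
F_{n,N}=\omega^{N+n}\sigma^{(N+n)^2}\det\Big[\sum_{m\ge\max(j,k)}(n+j+1)_{m-j}\,g_{m-j}\,\bar g_{m-k}\Big]_{j,k=0}^{N-1}. \tag{11}
$$

Here $(a)_m$ is the rising factorial. Cauchy's estimate on circles of radius proportional to $\sqrt m$ shows that, for every $\rho>|\tau|^{1/2}$,

$$
|f_m|,\ |g_m|\le C\rho^m/\sqrt{m!}, \tag{12}
$$

locally uniformly in the parameters. Hence (11) is entire in $n$, and we use it to define $F_{n,N}$ for all $n$. It is also holomorphic in $\tau,z,\bar z$, regarded as independent variables with $|\tau|<1$.

***Uniqueness of the continuation.***—Say that a family indexed by $n$ has *property P* if it is holomorphic near $(\tau,z,\bar z)=0$ and each Taylor coefficient is a polynomial in $n$. Two such families that agree at the positive integers agree for all $n$. Both $f_m$ and $g_m$ vanish at the origin to order at least $m/2$. So each Taylor coefficient of (11) is a finite sum, and $F_{n,N}$ has property P.

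***The exact formula.***—For $\operatorname{Re}\nu>-1$ set

$$
\varphi_\nu(\xi)=\Big(\frac{\sigma\tau^\nu\,\Gamma(\nu+1)}{2\pi}\Big)^{1/2}\exp\Big(\frac{(1-\tau)\xi^2}{4\tau(1+\tau)}\Big)\,D_{-\nu-1}\Big(-\frac{i\xi}{\sqrt\tau}\Big), \tag{13}
$$

with the square root continued from real $\nu$. Define

$$
\begin{aligned}
W_{l,k}(z)&=\mathcal D^{\,n-1-k}\big[e^{s^2/2-(s+Y)^2}\varphi_{l+n}(z+i\sigma s)\big],\\
V_{l,k}(z)&=W_{l,k}(z)-(-1)^{l+k}W_{l,k}(-z).
\end{aligned} \tag{14}
$$

**Theorem 1.** *Let $N\ge0$, $0<\tau<1$, $z\in\mathbb C$ and $\operatorname{Re}(N+n)>-1$. Then*

$$
F_{n,N}(z)=\det(1-\mathcal K),\qquad \mathcal K_{l,l'}=\sum_{k\ge0}\frac{V_{l,k}(z)\,V_{l',k}(-\bar z)}{\Gamma(n-k)}, \tag{15}
$$

*where $\mathcal K$ is a trace class operator on $\ell^2(\{N,N+1,\dots\})$.*

The proof is in Appendix A. The matrix size enters only through the space on which $\mathcal K$ acts. For positive integer $n$ the sum over $k$ stops after $n$ terms, one for each fermionic replica.

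### B. Replica partition functions and the Toda lattice

**Theorem 2.** *For $N\ge1$ and every $n\in\mathbb C$, the function $F=F_{n,N}$ satisfies*

$$
\sigma^2\big(F\,\partial\bar\partial F-\partial F\,\bar\partial F\big)=n\big(F_{n+1,N-1}\,F_{n-1,N+1}-F^2\big). \tag{16}
$$

*Proof.* Let $n$ be a positive integer, fix $M=N+n$, and put $\Delta_n=\det[\partial^j\bar\partial^kK_M]_{j,k<n}$. The Darboux identity gives $\partial\bar\partial\ln\Delta_n=\Delta_{n+1}\Delta_{n-1}/\Delta_n^2$. By (5) and (9),
$$F_{n,N}=\omega^n\sigma^{n^2}\Delta_n/G(n+1).$$
Since $\partial\bar\partial\ln\omega=-\sigma^{-2}$ and $G(n+2)G(n)=nG(n+1)^2$, equation (16) follows for these $n$. Both sides have property P, so they agree near the origin for all $n$. They then agree everywhere by analyticity. ∎

### C. Weak non-Hermiticity and Painlevé equations

***Bulk of the spectrum.***—For $a<b$, define on $J=(-\infty,a)\cup(b,\infty)$

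$$
\psi_k(p)=\begin{cases}D_{n-1-k}(p),&p>b,\\ (-1)^{k+1}D_{n-1-k}(-p),&p<a.\end{cases} \tag{17}
$$

With $c_n=1/(\sqrt{2\pi}\,\Gamma(n))$, put

$$
\mathsf K_n(p,p')=c_n\frac{\psi_{-1}(p)\psi_0(p')-\psi_0(p)\psi_{-1}(p')}{p-p'},\qquad \mathcal T_n(a,b)=\det(1-\mathsf K_n)_{L^2(J)}. \tag{18}
$$

For positive integer $n$, this is the GUE kernel up to conjugation by a sign. Then $\mathcal T_n(a,b)$ is the probability that all eigenvalues of an $n\times n$ GUE matrix lie in $(a,b)$. For non-integer $n$, the two half-lines carry independent solutions of Weber's equation.

**Theorem 3.** *Let $N\to\infty$ so that $x/\sqrt N$ converges to a point of $(-2,2)$ and $\sigma\sqrt{N-x^2/4}\to\beta\in(0,\infty)$. Then $\mathsf K_n$ is trace class and, locally uniformly in $n\in\mathbb C$ and $Y\in\mathbb R$,*

$$
F_{n,N}(x+i\sigma Y)\longrightarrow\mathcal T_n(2Y-\beta,\,2Y+\beta). \tag{19}
$$

The proof is in Appendix B. Inserting the asymptotics of $G$ into (9) gives, for $\operatorname{Re}n>-1$,

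$$
\big\langle|\det(z-\mathcal H)|^{2n}\big\rangle=\frac{(2\pi)^{n/2}}{G(n+1)}\Big(\frac Ne\Big)^{nN}\omega(z)^{-n}\Big(\frac N{\sigma^2}\Big)^{n^2/2}\big[\mathcal T_n(2Y-\beta,2Y+\beta)+o(1)\big]. \tag{20}
$$

The interior of the spectral ellipse corresponds to $2|Y|<\beta$, and (20) holds on both sides of its boundary. The convergence is uniform near $n=0$, so (20) also gives every cumulant of $\ln|\det(z-\mathcal H)|^2$ up to $o(1)$.

Two limits serve as checks. As $\beta\to\infty$ one has $\mathcal T_n\to1$, and (20) takes the form found by Webb and Wong [4]. For positive integer $n$, $Y=0$ and $\beta\to0$, Selberg's integral gives
$$\mathcal T_n\sim(2\pi)^{-n/2}(2\beta)^{n^2}\,G(n+1)^3/G(2n+1),$$
and (20) takes the form of the GUE asymptotics [16].

***Toda equation in the limit.***—Replace $x$ by $x+\sigma x'$. Then $\sigma^2\partial\bar\partial=\frac14(\partial_{x'}^2+\partial_Y^2)$. By Theorem 3, $F_{n,N}$ converges locally uniformly in $(x',Y)$ to a limit independent of $x'$. Divide (16) by $F^2$ and pass to the limit in the sense of distributions. Wherever $\mathcal T_n\ne0$, this yields

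$$
(\partial_a+\partial_b)^2\ln\mathcal T_n=n\Big(\frac{\mathcal T_{n+1}\mathcal T_{n-1}}{\mathcal T_n^2}-1\Big),\qquad n\in\mathbb C. \tag{21}
$$

***Painlevé reduction.***—The method of Tracy and Widom [17] gives closed equations containing $n$ only as a parameter. On both half-lines, (8) implies

$$
\begin{gathered}
\psi_{-1}'=-\tfrac p2\psi_{-1}+n\psi_0,\qquad \psi_0'=\tfrac p2\psi_0-\psi_{-1},\\
(\partial_p+\partial_{p'})\mathsf K_n=-\tfrac12c_n(\psi_{-1}\otimes\psi_0+\psi_0\otimes\psi_{-1}).
\end{gathered} \tag{22}
$$

Where $\mathcal T_n\neq0$, let $\mathsf R=(1-\mathsf K_n)^{-1}$, $P=\mathsf R\psi_{-1}$ and $Q=\mathsf R\psi_0$. Set
$$u=c_n\langle\psi_{-1},P\rangle,\qquad v=c_n\langle\psi_{-1},Q\rangle,\qquad w=c_n\langle\psi_0,Q\rangle.$$
Let a dot denote the derivative under a simultaneous translation of $a$, $b$ and $p$.

The commutator $[p,\mathsf R]=c_n(P\otimes Q-Q\otimes P)$ gives
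$$\mathsf R(p\psi_{-1})=pP-vP+uQ,\qquad \mathsf R(p\psi_0)=pQ-wP+vQ.$$
Substitute these and (22) into $\dot P=\mathsf R\dot\psi_{-1}+\mathsf R\dot{\mathsf K}_nP$ and its analogue for $Q$. Evaluating at the endpoints $e\in\{a,b\}$ gives the first line of

$$
\begin{gathered}
\dot P_e=-\tfrac e2P_e+(n-u)Q_e,\qquad \dot Q_e=\tfrac e2Q_e-(1+w)P_e,\\
\dot u=c_n(P_a^2-P_b^2),\qquad \dot w=c_n(Q_a^2-Q_b^2),\qquad \dot v=c_n(P_aQ_a-P_bQ_b).
\end{gathered} \tag{23}
$$

The second line is the variation of the three pairings with the endpoints of $J$. Finally,
$$(\partial_a+\partial_b)\ln\mathcal T_n=-\operatorname{tr}\mathsf R\dot{\mathsf K}_n=v.$$

With one endpoint removed, (23) is the system that leads to Painlevé IV [17]; see [18] for non-integer order. Weak non-Hermiticity couples two copies of it, one for each side of the ellipse.

***Edge of the spectrum.***—For $\alpha>0$ and $M=n-1-k$, put

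$$
\begin{aligned}
A_\pm(\zeta)&=\tfrac12(2\pi\alpha^2)^{1/4}e^{\alpha^2\zeta/4-\alpha^6/192}\big(\operatorname{Ai}(\zeta)\pm i\operatorname{Bi}(\zeta)\big),\\
\mathcal V_k(t,Y)&=\sum_\pm e^{\pm i\pi M/2}\,\mathcal D^M\big[e^{s^2/2-(s\pm Y)^2}A_\pm\big(t+i\alpha(Y\pm s)\big)\big].
\end{aligned} \tag{24}
$$

**Theorem 4.** *Let $N\to\infty$ with $\sigma N^{1/6}\to\alpha\in(0,\infty)$ and $x=\sqrt\tau\,(2\sqrt N+\chi N^{-1/6})$. Then, locally uniformly in $n\in\mathbb C$ and $\chi,Y\in\mathbb R$,*

$$
F_{n,N}(x+i\sigma Y)\longrightarrow\det\Big(1-\sum_{k\ge0}\frac{\mathcal V_k(\cdot,Y)\otimes\mathcal V_k(\cdot,-Y)}{\Gamma(n-k)}\Big)_{L^2(-\infty,\chi)}. \tag{25}
$$

*The sum converges in trace norm.*

This is also proved in Appendix B. At the edge, (20) therefore holds with $\mathcal T_n$ replaced by (25). The factor $(N/\sigma^2)^{n^2/2}$ is then of order $N^{2n^2/3}$, compared with $N^{n^2}$ in the bulk.

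### D. Comment on the bosonic factor

The function $Z_{n,N}$ is holomorphic at $n=0$, so the replica limit can be taken in (16). Together with (9), it gives

$$
\pi\sigma^2R_1(z)=F_{1,N-1}(z)\,F_{-1,N+1}(z). \tag{26}
$$

This is the factorisation of [10], here at finite $N$. The second factor needs no bosonic calculation. At $n=-1$ every $1/\Gamma(n-k)$ in (15) vanishes, so $F_{-1,N+1}=1$. Thus $R_1\propto\omega Z_{1,N-1}$, the relation discussed in [1,3] for $\tau=0$. In the limit (19) one obtains the density of [8],
$$\pi\sigma^2R_1\to\frac1{\sqrt{2\pi}}\int_{2Y-\beta}^{2Y+\beta}e^{-p^2/2}\,dp.$$

## IV. Discussion

In [3] the continuation in $n$ was proved by identifying the Ginibre determinant with a known Painlevé V tau function. Here it follows from property P, which needs no rotational symmetry. The resulting formula can be estimated uniformly in $N$, so the continuation survives the scaling limits. It also joins the approaches of [3] and [10]: the bosonic factor is the value at $n=-1$ of the same entire function that describes fermionic replicas.

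The results concern one spectral point. The two-point partition function of [3], with two non-integer charges, is not treated. Theorem 3 assumes $\beta>0$, and we have not proved that the limits $N\to\infty$ and $\beta\to0$ commute for non-integer $n$.

## Appendix A: The partition function beyond integer $n$

We prove Theorem 1 first for a series form of the kernel at small $\tau$, and then resum the series.

**(i) The series kernel.** Define

$$
B_{l,k}=\sum_{j\ge0}(n-k-j)_j\,\sigma^{n-1-k-j}f_{l+k+j+1}(z)\,g_j,\qquad 
\widehat{\mathcal K}_{l,l'}=\sigma\omega\sum_{k\ge0}\frac{\Gamma(l+n+1)}{\Gamma(n-k)}B_{l,k}\bar B_{l',k}. \tag{A1}
$$

The bar exchanges $z$ and $\bar z$ and does not act on $n$.

Let $|\tau|<1/16$ and take $\rho<1/4$ in (12). We have $|(n-k-j)_j|\le C2^{k+j}j!$, $|\sigma|^{-1}\le2$ and $(l+k+j)!\ge l!\,k!\,j!$. Therefore
$$|B_{l,k}|\le C\rho^l(4\rho)^k/\sqrt{l!\,k!}.$$
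The reflection formula gives

$$
1/|\Gamma(n-k)|\le C\,k!\,(k+1)^C. \tag{A2}
$$

After conjugation by the diagonal matrix $\Gamma(l+n+1)^{1/2}$, the sum in (A1) thus converges in trace norm, locally uniformly. So $\widehat F=\det(1-\widehat{\mathcal K})_{l,l'\ge N}$ is holomorphic for $|\tau|<1/16$ and $(z,\bar z)\in\mathbb C^2$.

Expand $\widehat F$ in principal minors. The term $(l,k,j)$ of (A1) vanishes at the origin to order at least $(l+k+j+1)/2$, so each Taylor coefficient receives finitely many contributions. The ratio $\Gamma(l+n+1)/\Gamma(n-k)$ is a polynomial in $n$. Hence $\widehat F$ has property P.

**(ii) Positive integers.** This step rewrites (5) as a Gram determinant, as in [7]. Put
$$U_{m,M}=(\sigma\omega\,m!\,M!)^{1/2}\,[w^M]\,f_m(z+\sigma w)g(w),$$
where $[w^M]$ extracts a Taylor coefficient. By (4),
$$\sigma\omega\,K_\infty(z+\sigma w,\bar z+\sigma w')\,g(w)\bar g(w')=e^{ww'},$$
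so $\sum_mU_{m,M}\bar U_{m,M'}=\delta_{MM'}$.

Since $f_m(z+\sigma w)=\sum_jf_{m-j}(z)(\sigma w)^j/j!$, we have
$$U_{m,M}=(\sigma\omega\,m!/M!)^{1/2}B_{l,k}\qquad(m=l+n,\ M=n-1-k).$$
Only $k<n$ contributes to (A1). Consequently

$$
\widehat F=\det\Big[\delta_{MM'}-\sum_{m\ge N+n}U_{m,M}\bar U_{m,M'}\Big]_{M,M'<n}=\det\Big[\sum_{m<N+n}U_{m,M}\bar U_{m,M'}\Big]_{M,M'<n}.
$$

Multiplication by $g$ acts on Taylor coefficients by a unitriangular matrix, so $g$ may be removed from the last determinant. What remains is $\omega^n\sigma^{n^2}G(n+1)$ times the determinant in (5), which is $F_{n,N}$.

By property P and analyticity, $F_{n,N}=\widehat F$ for all admissible $n$, all $z$, and $|\tau|<1/16$. This includes the Ginibre case $\tau=0$.

**(iii) Resummation.** For $\tau>0$ put

$$
\Phi_\nu(\xi)=\frac1{\sqrt{2\pi\tau}\,\Gamma(\nu+1)}\int_0^\infty u^\nu e^{-(u-i\xi)^2/2\tau}du=\frac{\tau^{\nu/2}}{\sqrt{2\pi}}\,e^{\xi^2/4\tau}D_{-\nu-1}\Big(-\frac{i\xi}{\sqrt\tau}\Big).
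$$

Comparing the Gaussian factors in (10) and (13) gives

$$
e^{s^2/2-(s+Y)^2}\varphi_\nu(z+i\sigma s)=\big(\sigma\omega\,\Gamma(\nu+1)\big)^{1/2}e^{-ixy/(1+\tau)}\,\Phi_\nu(z+i\sigma s)\,g(is). \tag{A3}
$$

The Gaussian integral for Hermite polynomials and Euler's beta integral give, respectively,

$$
f_m(z)=(-i)^m\Phi_m(z)+i^m\Phi_m(-z),\qquad \mathcal D^M[s^j\Phi_\nu(z+i\sigma s)]=(-M)_j\,\sigma^{M-j}\,\Phi_{\nu-M+j}(z).
$$

The second identity holds first for $\operatorname{Re}M<0$ and then by continuation in $M$.

Expand $g(is)$ in powers of $s$. We have $\Phi_\nu(z+i\sigma s)=O(e^{-\sigma^2s^2/2\tau+Cs})$ and $\sum_j|g_j|s^j\le e^{\tau s^2/2+Cs}$. For $\tau<1/16$, dominated convergence therefore allows $\mathcal D^M$ to be applied termwise, once the finitely many terms singular at $s=0$ are separated.

Under $z\to-z$, the coefficient $g_j$ is multiplied by $(-1)^j$. Also $(-M)_j=(-1)^j(n-k-j)_j$ for $M=n-1-k$. Adding the two terms of (14) gives

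$$
V_{l,k}(z)=i^{\,l+k+1}\big(\sigma\omega\,\Gamma(l+n+1)\big)^{1/2}e^{-ixy/(1+\tau)}B_{l,k}(z).
$$

Since $B_{l,k}(-\bar z)=(-1)^{l+k+1}\bar B_{l,k}$, the matrices $\mathcal K$ and $\widehat{\mathcal K}$ differ by a diagonal conjugation. This proves (15) for $0<\tau<1/16$.

**(iv) Continuation in $\tau$.** By its integral representation,

$$
|\Phi_\nu(z+i\sigma s)g(is)|\le\frac C{|\Gamma(\nu+1)|}\int_0^\infty u^{\operatorname{Re}\nu}\,\big|e^{-(u^2+2\sigma us+s^2)/2\tau}\big|\,e^{C(u+|s|)}\,du.
$$

In a complex neighbourhood of any $\tau\in(0,1)$ we have $\operatorname{Re}(1/\tau)>1$ and $\operatorname{Re}(\sigma/\tau)>0$. For $s\ge0$ the cross term can then be dropped, and the $u$ and $s$ integrals separate. For $|s|\le2$ it is absorbed into $e^{Cu}$.

Use (6) for large $k$ and (7) for the remaining $k\ge-1$. Stirling's formula gives

$$
|V_{l,k}|\le C\rho_1^{\,l+k}/\sqrt{(k+1)!}\qquad\text{for some }\rho_1<1, \tag{A4}
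$$

locally uniformly in all parameters. By (A2), $\mathcal K$ is trace class and analytic in $\tau\in(0,1)$. The function $F_{n,N}$ is analytic there too, so (15) holds on the whole interval. ∎

## Appendix B: The limits at weak non-Hermiticity

All estimates below are locally uniform in $n$, $Y$ and $\chi$. The positive constants $c,C$ do not depend on $N,l,k$.

**(i) A convergence criterion.** Suppose $T=\int u_\lambda\otimes v_\lambda\,dm(\lambda)$ and $\int\|u_\lambda\|\|v_\lambda\|\,d|m|<\infty$. Then $T$ is trace class and

$$
\det(1-T)=\sum_{j\ge0}\frac{(-1)^j}{j!}\int\det\big[\langle v_{\lambda_r},u_{\lambda_s}\rangle\big]_{r,s=1}^j\,dm^{\otimes j}. \tag{B1}
$$

The integrand is bounded by $\prod_r\|u_{\lambda_r}\|\|v_{\lambda_r}\|$. So the determinants converge if the pairings converge and $\|u_\lambda\|\|v_\lambda\|$ has a common integrable majorant. The Hilbert space may depend on $N$.

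**(ii) Two estimates for Weber functions.** Put

$$
\phi_l(X)=\Gamma(l+n+1)^{1/2}D_{-l-n-1}(-iX)=\frac{e^{X^2/4}}{\Gamma(l+n+1)^{1/2}}\int_0^\infty u^{l+n}e^{-u^2/2+iuX}du. \tag{B2}
$$

It satisfies $\phi_l''=-\Omega\phi_l$ with $\Omega=l+n+\frac12-X^2/4$.

*Growth.* If $|\Omega|\le\Lambda^2$ on a disc of radius $d$, Gronwall's inequality bounds $\Lambda|\phi_l|+|\phi_l'|$ on the disc by $e^{\Lambda d}$ times its value at the centre.

*Decay.* Let $X$ be real and $\eta_0\ge0$. Let $\lambda>0$ satisfy $\lambda^2\le l-2|n|-X^2/4+|X|\eta_0/2$. Then for $\eta\ge\eta_0$,

$$
|\phi_l(X+i\eta)|^2\le\frac{\sqrt2}\lambda\,|\phi_l\phi_l'|(X+i\eta_0)\;e^{-\sqrt2\lambda(\eta-\eta_0)}. \tag{B3}
$$

To prove this, write $h(\eta)=\phi_l(X+i\eta)$. Then $h''=\Omega h$, and $h,h'\to0$ as $\eta\to+\infty$. Take $\varepsilon=e^{\pm i\pi/4}$ according to the sign of $X$, so that $\sqrt2\operatorname{Re}(\varepsilon\Omega)\ge\lambda^2$ for $\eta\ge\eta_0$. The function $I=-\operatorname{Re}(\varepsilon h'\bar h)$ satisfies

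$$
-I'\ge\frac{|h'|^2+\lambda^2|h|^2}{\sqrt2}\ge\sqrt2\,\lambda|hh'|\ge\sqrt2\,\lambda I.
$$

Hence $I(\eta)\le I(\eta_0)e^{-\sqrt2\lambda(\eta-\eta_0)}$. Also $|h(\eta)|^2\le2\int_\eta^\infty|hh'|\le\sqrt2\,I(\eta)/\lambda$, which proves (B3).

**(iii) The majorant.** Let $L=N$ in the bulk and $L=N^{1/3}$ at the edge, and put $r=(l-N)/L$. We show below that, for each fixed $R$,

$$
|\varphi_{l+n}(\pm x+i\sigma v)|\le CL^{-1/2}e^{-cr}e^{-\gamma\operatorname{Re}v},\qquad v\in\mathbb R_+\cup\{|v|\le R\}. \tag{B4}
$$

This holds for some $\gamma>0$ in the bulk and for every $\gamma>0$ at the edge.

By (7), the bound (B4) gives $|V_{l,k}|\le C_kL^{-1/2}e^{-cr}$ for each fixed $k$. If $2|Y|<\gamma$, it gives the stronger bound

$$
|V_{l,k}(\pm x+i\sigma Y)|\le CL^{-1/2}e^{-cr}\,e^{-c\sqrt k}/\sqrt{k!},\qquad k\ge0. \tag{B5}
$$

For (B5), use (6) and
$$\int_0^\infty s^me^{-s^2/2-cs}ds\le C\,\Gamma(m+1)^{1/2}e^{-c\sqrt m/2},$$
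which follows by splitting the integral at $s=\sqrt m/2$. By (A2) and (B5), the $k$th term of (15) has trace norm at most $Ce^{-c\sqrt k}$ when $2|Y|<\gamma$.

**(iv) Proof of Theorem 3.** Write $X=x/\sqrt\tau=2\sqrt l\sin\theta_l$, $\kappa_l=\sqrt l\cos\theta_l$ and $q_l=\sigma\kappa_l$. For $l\ge N$, the angle $\theta_l$ stays away from $\pm\pi/2$.

*Asymptotics of $\phi_l$.* Deform the contour in (B2) to $[0,iX/2]\cup(iX/2+\mathbb R_+)$. The modulus of $u^le^{-u^2/2+iuX}$ increases along the segment. On the half-line it equals $|u|^le^{-|u|^2/2-X^2/4}$. Its only maximum is at the simple saddle $u=\sqrt l\,e^{i\theta_l}$, where the exponent has second derivative $-(1+e^{-2i\theta_l})$. Laplace's method gives, uniformly in $l\ge N$,

$$
\phi_l(\pm X)\sim\Big(\frac\pi2\Big)^{1/4}\kappa_l^{-1/2}e^{\pm i\Theta_l},\qquad \phi_l'(\pm X)\sim i\kappa_l\,\phi_l(\pm X), \tag{B6}
$$

where $\Theta_l=(l+n+\frac12)\theta_l+\frac l2\sin2\theta_l$.

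*The bound (B4).* Apply the growth estimate with $\Lambda=C\sqrt l$ and $d=CN^{-1/2}$. Apply (B3) with $\eta_0=0$ and $\lambda=c\sqrt N$. The Gaussian factor in (13) is bounded, and $\tau^{l/2}\le e^{-cl/N}$ absorbs the growth factor $e^{C\sqrt{l/N}}$. This proves (B4).

*Limits of the vectors.* Fix $A>1$, and let $N\le l\le AN$ with $v$ bounded. As a function of $v$, the quantity $\phi_l(\pm X+i\sigma v/\sqrt\tau)$ solves $h''=(q_l^2+o(1))h$ with $h'(0)/h(0)=-q_l+o(1)$. The product of $\tau^{(l+n)/2}$ and the Gaussian factor in (13) is $e^{-q_l^2/4+o(1)}$. Therefore

$$
\varphi_{l+n}(\pm x+i\sigma v)=d_l\,e^{\pm i\Theta_l}\big(e^{-q_l^2/4-q_lv}+o(1)\big),\qquad d_l^2=\frac{\sigma}{2\kappa_l\sqrt{2\pi}}\sim\frac{q_{l+1}-q_l}{\sqrt{2\pi}}.
$$

With $p=q+2Y$,
$$s^2/2-(s+Y)^2-q^2/4-q(s+Y)=-s^2/2-ps-p^2/4.$$
Write $\psi_k^Y(q)=\psi_k(q+2Y)$, choosing the line of (17) by the sign of $q$. Then (7) and (B4) give

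$$
V_{l,k}(\pm x+i\sigma Y)=d_l\big[e^{\pm i\Theta_l}\psi^Y_k(q_l)+(-1)^le^{\mp i\Theta_l}\psi^Y_k(-q_l)+o(1)\big]. \tag{B7}
$$

*Limits of the pairings.* Denote the vectors in (B7) by $V_k^{\pm,Y}$. In $\langle V_k^{+,Y},V_{k'}^{-,Y'}\rangle$, the non-oscillating terms are Riemann sums.

The other terms carry the bounded factor $e_l=(-1)^le^{\pm2i\Theta_l}$. Since $\Theta_{l+1}-\Theta_l=\theta_l+O(1/N)$,
$$e_l=\frac{e_l-e_{l+1}}{1+e^{\pm2i\theta_l}}+O(1/N).$$
The denominator is bounded away from zero, so summation by parts shows that these terms total $O(1/N)$. By (iii), the range $l>AN$ contributes $O(e^{-cA})$. As $q_N\to\beta$, we obtain

$$
\langle V_k^{+,Y},V_{k'}^{-,Y'}\rangle\longrightarrow\frac1{\sqrt{2\pi}}\int_{|q|>\beta}\psi_k^Y(q)\,\psi_{k'}^{Y'}(q)\,dq. \tag{B8}
$$

*Transport from $Y=0$.* The bound (B5) covers only small $|Y|$, so we use it at $Y=0$ and integrate in $Y$. The function in brackets in (14) obeys $\partial_Yh=h'-sh$. By (7),
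$$\partial_YV_k^{\pm,Y}=-V_{k-1}^{\pm,Y}+(n-1-k)V_{k+1}^{\pm,Y}.$$
The bound (A4) permits termwise differentiation of (15), and the resulting sum telescopes. Hence

$$
\mathcal K=\sum_{k\ge0}\frac{V_k^{+,0}\otimes V_k^{-,0}}{\Gamma(n-k)}-\frac1{\Gamma(n)}\int_0^Y\big(V_{-1}^{+,t}\otimes V_0^{-,t}+V_0^{+,t}\otimes V_{-1}^{-,t}\big)\,dt. \tag{B9}
$$

Criterion (i) applies to (B9), by (iii) and (B8). So $F_{n,N}\to\det(1-T)$, where $T$ acts on $L^2(|q|>\beta)$ and is obtained from (B9) by replacing $V_k^{\pm,t}$ with $(2\pi)^{-1/4}\psi_k^t$.

*Identification of $T$.* On both half-lines, (8) gives $p\psi_k=\psi_{k-1}+(n-1-k)\psi_{k+1}$. At $Y=0$ the series for $(q-q')T(q,q')$ therefore telescopes to the numerator in (18). The boundary term at $k=\infty$ vanishes, because $\psi_k^0$ inherits the decay in $k$ from (B5).

By (22), the kernels $T(q,q')$ and $\mathsf K_n(q+2Y,q'+2Y)$ have the same $Y$-derivative. They thus agree for all $Y$, which proves (19). ∎

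**(v) Proof of Theorem 4.**

*Asymptotics of $\phi_l$.* At $X=2\sqrt l$, put $u=\sqrt l\,w$ in (B2). The phase $S(w)=\ln w-w^2/2+2iw$ has derivative $-(w-i)^2/w$. So $\operatorname{Re}S$ increases along $[0,i]$ and decreases along $i+e^{i\pi/6}\mathbb R_+$.

Use this contour and substitute $u=i\sqrt l+l^{1/6}t$. The limiting integral is
$$\int_{-i\infty}^{e^{i\pi/6}\infty}e^{it^3/3+i\zeta t}dt=\pi\big(\operatorname{Ai}(\zeta)+i\operatorname{Bi}(\zeta)\big).$$
Together with the mirror-image contour, this gives, locally uniformly in $\zeta\in\mathbb C$,

$$
\phi_l\big(\pm(2\sqrt l+\zeta l^{-1/6})\big)=\frac{\pi\,e^{\pm i\pi(l+n)/2}}{(2\pi)^{1/4}\,l^{1/12}}\big[\operatorname{Ai}(\zeta)\pm i\operatorname{Bi}(\zeta)+o(1)\big]. \tag{B10}
$$

By Cauchy's formula, (B10) may be differentiated in $\zeta$.

Write $\tau=e^{-2\delta}$, so that $\delta\sim\alpha^2N^{-1/3}/4$. For bounded $r$ and $\xi/\sqrt\tau=2\sqrt l+\zeta l^{-1/6}$, the product of $\tau^{(l+n)/2}$ and the Gaussian factor in (13) is

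$$
\exp\big[-l(\delta-\tanh\delta)+\zeta l^{1/3}\tanh\delta+o(1)\big]\longrightarrow e^{-\alpha^6/192+\alpha^2\zeta/4}.
$$

Hence, for bounded $r$ and $v$,

$$
\varphi_{l+n}\big(\pm(x+i\sigma v)\big)=N^{-1/6}e^{\pm i\pi(l+n)/2}\big[A_\pm(\chi-r+i\alpha v)+o(1)\big]. \tag{B11}
$$

For all $l\ge N$ and $v$ as in (B4), the same product is at most $Ce^{-cr}$ in modulus.

*The bound (B4).* Let $X=x/\sqrt\tau$. We claim that

$$
|\phi_l(\pm X)|+N^{-1/6}|\phi_l'(\pm X)|\le CN^{-1/12}e^{C\sqrt r}. \tag{B12}
$$

If $X>2\sqrt l$, then $r$ is bounded and (B10) suffices. Otherwise, for $t\in[X,2\sqrt l]$, put
$$\mu(t)=l-t^2/4+l^{1/3},\qquad E(t)=|\phi_l'(\pm t)|^2+\mu(t)|\phi_l(\pm t)|^2.$$
The differential equation gives
$$|E'|\le\big(|\mu'|/\mu+Cl^{1/3}\mu^{-1/2}\big)E.$$
Since $l-X^2/4\le CN^{1/3}(1+r)$, the bracket has integral at most $C\sqrt{1+r}$. By (B10), $E(2\sqrt l)=O(l^{1/6})$. Now (B12) follows from $\mu\ge l^{1/3}$ and $N\le l\le N(1+r)$.

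The growth estimate, with $\Lambda=CN^{1/6}\sqrt{1+r}$, extends (B12) to discs of radius $O(N^{-1/6})$. Apply (B3) with $\lambda=\lambda_0N^{1/6}$ and $\eta_0=t_0N^{-1/6}$. Any $\lambda_0$ is allowed once $t_0$ is large enough. The factor $e^{-cr}$ absorbs $e^{C\sqrt r}$, so (B4) holds for every $\gamma$.

*Conclusion.* From (7), (B4) and (B11), for bounded $r$,

$$
\begin{aligned}
V_{l,k}(z)&=N^{-1/6}\,i^{\,l+k+1}\big[\mathcal V_k(\chi-r,Y)+o(1)\big],\\
V_{l,k}(-\bar z)&=N^{-1/6}(-i)^{l+k+1}\big[\mathcal V_k(\chi-r,-Y)+o(1)\big].
\end{aligned}
$$

The powers of $i$ cancel in the determinant. The pairings are Riemann sums in $r$ with step $N^{-1/3}$, and (B5) supplies the majorant for every $Y$. Criterion (i) applied to (15) gives (25). ∎
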